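\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Minimal tubes with convex sections in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to $\R^{n+1}$ the convexity theorem of Shiffman and the existence theory of Meeks and White for minimal surfaces bounded by convex curves in parallel planes. Let $n\ge3$, and let $M^n$ be a compact connected minimal hypersurface of arbitrary topology with strictly convex boundary in two parallel hyperplanes. We prove that if $M$ has at most one negative principal curvature at each point, then $M$ is an embedded copy of $S^{n-1}\times[0,1]$ with strictly convex sections. For $n=2$ this curvature hypothesis is automatic, and the corresponding statement for two curves is the Meeks annulus conjecture.

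We then show that every smooth strictly convex pair has a critical height. Below it the pair bounds at least two minimal tubes with convex sections, at it exactly one, and above it no connected minimal hypersurface. The critical height satisfies a Brunn--Minkowski inequality. In $\R^3$ we bound it sharply by the total area enclosed by the two curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Two theorems describe the minimal annuli bounded by convex curves in parallel planes of $\R^3$. Shiffman \cite{Sh} proved that all their intermediate sections are convex. Meeks and White \cite{MW} proved that such a pair of curves bounds no annulus, or one marginally stable annulus, or one stable and one unstable annulus. The Meeks annulus conjecture asserts that there are no connected solutions of other topological types; see \cite{Tr,T} for its history.

The proofs of both theorems use the conformality of the Gauss map, which is lost in higher dimensions. The geometry changes as well: by Jagy \cite{J}, for $n\ge3$ a minimal hypersurface foliated by spheres in parallel hyperplanes is a hypersurface of revolution, so Riemann's examples have no direct counterpart. Recently Tkachev \cite{T} found a differential inequality for the convex hulls of the sections which holds in every dimension and for every topology. He used it to bound the distance between the hyperplanes and, in $\R^3$, to reformulate the Meeks conjecture.

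Here we study the hypersurfaces that realize equality in his inequality. We characterize them by a pointwise curvature condition, and we show that they exist whenever any connected solution does.

\subsection{Convex tubes}
Write $x=(y,\tau)\in\R^n\times\R$ and $\Pi_t=\{\tau=t\}$. We say that $M$ \emph{spans the slab of height $d$} if $M$ is a compact connected immersed minimal hypersurface, smooth up to the boundary, whose boundary lies in $\Pi_0\cup\Pi_d$ and meets both hyperplanes. Let $\cK$ be the class of convex bodies in $\R^n$ with smooth boundary and positive principal curvatures.

A \emph{convex tube} is an embedded hypersurface of this kind which is transverse to all $\Pi_\tau$ and whose sections are the boundaries of bodies $\Omega(\tau)\in\cK$, $0\le\tau\le d$. It is diffeomorphic to $S^{n-1}\times[0,d]$. We call $\Omega(0)$ and $\Omega(d)$ its \emph{ends}.

Let $N$ be a unit normal and $A=dN$ the shape operator. In place of complex analysis we use two functions, which turn out to be superharmonic wherever $A$ has $n-1$ positive eigenvalues.
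\begin{itemize}
\item The first is $\kappa^{(n-2)/n}$, where $\kappa$ is the least of these eigenvalues. It keeps $A$ invertible.
\item The second is $-\scal{A^{-1}\nabla\tau}{\nabla\tau}$. It excludes horizontal tangent hyperplanes and keeps the sections convex.
\end{itemize}

\subsection{Main results}

\begin{theoremA}[Section~\ref{sec:convex}]
Let $n\ge3$ and let $M^n\subset\R^{n+1}$ span a slab. Suppose that each component of $\partial M$ has definite second fundamental form in its hyperplane. Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item for some continuous unit normal, $M$ has at most one negative principal curvature at every point;
\item the Gauss--Kronecker curvature $\det A$ vanishes nowhere;
\item every intermediate section lies on the boundary of its convex hull;
\item $M$ is a convex tube.
\end{enumerate}
\end{theoremA}

Neither the topology of $M$ nor the number of boundary components is prescribed. Condition (a) allows flat points and vanishing curvatures. In $\R^4$ it says only that $M$ is two-sided and that $\det A$ does not change sign.

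Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta-|A|^2$. A tube is \emph{stable} if $\lambda_1\ge0$, \emph{strictly stable} if $\lambda_1>0$, and \emph{marginally stable} if $\lambda_1=0$. We say that $M$ \emph{joins $K_0$ to $K_1$ at height $d$} if it spans the slab of height $d$ and $\partial M\subset(K_0\times\{0\})\cup(K_1\times\{d\})$.

\begin{theoremB}[Section~\ref{sec:exist}]
Let $n\ge2$ and $K_0,K_1\in\cK$. There is a number $d_*=d_*(K_0,K_1)\in[0,\infty)$, positive if the interiors of $K_0$ and $K_1$ meet, such that the following hold for $d>0$.
\begin{enumerate}[label=(\roman*)]
\item If $d>d_*$, no minimal hypersurface joins $K_0$ to $K_1$ at height $d$.
\item If $d=d_*$, there is exactly one convex tube of height $d$ with ends $K_0,K_1$. It is marginally stable, and it is the image of every $M$ joining $K_0$ to $K_1$ at height $d$.
\item If $d<d_*$, there are at least two convex tubes of height $d$ with ends $K_0,K_1$. Exactly one is stable. It is strictly stable and encloses every $M$ joining $K_0$ to $K_1$ at height $d$. No two of the unstable tubes are nested.
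\item If $d<d_*$ is close enough to $d_*$, there are exactly two such tubes.
\end{enumerate}
\end{theoremB}

All these tubes are smooth, with no restriction on $n$. The last two results concern the critical height.

\begin{theoremC}[Section~\ref{sec:ineq}]
Let $K_i,K_i'\in\cK$, with $d_*(K_0,K_1)>0$ and $d_*(K_0',K_1')>0$. Then for $0<t<1$
\[
d_*\big((1-t)K_0+tK_0',\,(1-t)K_1+tK_1'\big)\ge(1-t)\,d_*(K_0,K_1)+t\,d_*(K_0',K_1').
\]
Equality holds if and only if $K_i'=cK_i+\xi$ for $i=0,1$, with the same $c>0$ and $\xi\in\R^n$.
\end{theoremC}

\begin{theoremD}[Section~\ref{sec:ineq}]
Let $M\subset\R^3$ span the slab of height $d$, and let $a_0,a_1$ be the areas of the convex hulls of $\partial M\cap\Pi_0$ and $\partial M\cap\Pi_d$. Then
\[
d\le\frac{2}{\sinh\ell}\,\sqrt{\frac{a_0+a_1}{2\pi}},\qquad\text{where }\ell>0,\quad \ell\tanh\ell=1 .
\]
Equality is attained by the marginally stable catenoid between two equal circles.
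\end{theoremD}

Two questions are not settled here for $n\ge3$. We do not prove that (a) is automatic when $\partial M$ has two components, which would be the full analogue of the Meeks conjecture. And we prove the uniqueness of the unstable tube only near $d_*$.

\subsection{Relation to previous work}
\emph{Convexity.} In higher dimensions, convexity of the sections was known for minimal graphs over convex rings, by Korevaar \cite{K}. Such graphs are stable, whereas Theorem~A also covers unstable hypersurfaces. Schoen \cite{Sc} restricted the topology of $M$ under symmetry assumptions on the boundary.

The implication (a)$\Rightarrow$(b) is modelled on the theorems of Lewy \cite{L} and Gleason--Wolff \cite{GW} on Hessians of harmonic functions, and on the constant rank method \cite{CF,K}. Multiple eigenvalues are handled as in \cite{BCD}. The exponent $(n-2)/n$ appears for the catenoid in the work of Tam and Zhou \cite{TZ}.

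\emph{Existence.} For $n=2$, Theorem~B is essentially contained in \cite{MW}, where the count is exact for all $d$. In higher dimensions unstable solutions of Plateau's problem can be obtained by min-max \cite{DR}. That method does not determine their topology and allows singularities for $n\ge7$. From \cite{T} we take the hull inequality, which lets us compare tubes with hypersurfaces of arbitrary topology.

\emph{Height bounds.} Theorem~C and the use of Minkowski combinations have precedents in the interior Bernoulli problem \cite{BS,CT}. The sharp bounds of Bernstein--Breiner \cite{BB} and Tkachev \cite{T} involve lengths and hull perimeters. When the two hull perimeters are equal, Theorem~D implies Tkachev's bound and is strictly stronger unless both hulls are discs. For ends of very different sizes his bound can be the better one.

\subsection*{Organization}
Section~\ref{sec:prelim} contains preliminaries. The two superharmonic functions are treated in Section~\ref{sec:super} and applied to Theorem~A in Section~\ref{sec:convex}. Section~\ref{sec:compact} gives a priori estimates, Section~\ref{sec:exist} proves Theorem~B, and Section~\ref{sec:ineq} proves Theorems~C and~D.

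\section{Preliminaries}\label{sec:prelim}

On a minimal hypersurface the tensor $A_{ijk}=\nabla_kA_{ij}$ is symmetric and trace-free, and Simons' identity reads
\begin{equation}\label{eq:simons}
\Delta A=-|A|^2A .
\end{equation}
If $M$ spans a slab, the strong maximum principle and Hopf's lemma give $0<\tau<d$ in the interior $M^\circ$ and $\nabla\tau\ne0$ on $\partial M$. Put $m=|\nabla\tau|$. Where $m>0$, let $A_h$ be the restriction of the form $A$ to $(\nabla\tau)^\perp$. It equals $m$ times the second fundamental form of the section.

\begin{lemma}\label{lem:z}
Suppose that $A$ has $n-1$ positive eigenvalues at a point, and put $z=-\scal{A^{-1}\nabla\tau}{\nabla\tau}$. Then $z>0$ if and only if $m>0$ and $A_h>0$. If $m>0$, then
\begin{equation}\label{eq:z}
z=m^2\,\frac{\det A_h}{|\det A|}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\tr A=0$, we have $\det A<0$, and \eqref{eq:z} is Cramer's rule. By interlacing, $A_h$ has at least $n-2$ positive eigenvalues. So $A_h>0$ exactly when $\det A_h>0$.
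\end{proof}

For a function $H(\tau,\theta)$ on $Q=[0,d]\times S^{n-1}$ put $\cR=\nabla_S^2H+H\,\mathrm{Id}$ and $b=\nabla_SH_\tau$, where $\nabla_S$ is the connection of the sphere. Where $\cR>0$, set
\begin{equation}\label{eq:F}
\cF[H]=H_{\tau\tau}-(1+H_\tau^2)\tr\cR^{-1}-\scal{\cR^{-1}b}{b}.
\end{equation}
If $H$ is smooth and $\cR>0$ on $Q$, then $H(\tau,\cdot)$ is the support function of a body in $\cK$. The boundaries of these bodies form the hypersurface $X=(H\theta+\nabla_SH,\tau)$.

\begin{lemma}\label{lem:F}
\begin{enumerate}[label=(\roman*)]
\item On $X$, with the outer normal, $m=(1+H_\tau^2)^{-1/2}$, $A_h=m\cR^{-1}$ and $\tr A=-m^3\cF[H]$.
\item $\cF$ is elliptic and is a nondecreasing function of the Hessian of $H$.
\item $\cF$ is concave on the convex set of $2$-jets with $\cR>0$. If it is affine on a segment of jets, then $\cR$ is constant on that segment.
\end{enumerate}
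\end{lemma}

\begin{proof}
For $\zeta\perp\theta$ we have $dX(\zeta)=(\cR\zeta,0)$, and $X_\tau=(H_\tau\theta+b,1)$. Hence $N=m(\theta,-H_\tau)$ and $A_h=m\cR^{-1}$. The vector $V=\partial_\tau-\cR^{-1}b$ is mapped to $(H_\tau\theta,1)$, which is orthogonal to the section and has length $1/m$. Moreover
\[
\scal{dN(V)}{dX(V)}=m\big(\scal{\cR^{-1}b}{b}-H_{\tau\tau}\big).
\]
This gives (i). The symbol of the linearization of $\cF$ is
\[
(\zeta_0-\scal{\cR^{-1}b}{\zeta})^2+(1+H_\tau^2)|\cR^{-1}\zeta|^2 ,
\]
which gives (ii). For (iii), observe that
\begin{equation}\label{eq:max}
\scal{\cR^{-1}q}{q}=\max_\zeta\big(2\scal q\zeta-\scal{\cR\zeta}{\zeta}\big).
\end{equation}
So this function is convex in $(\cR,q)$. It is affine on a segment only if the maximizer $\cR^{-1}q$ is constant there. Apply this with $q=e_i$, $q=H_\tau e_i$ and $q=b$, where $e_i$ is an orthonormal basis of $\theta^\perp$.
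\end{proof}

Thus convex tubes correspond to smooth solutions of $\cF[H]=0$, $\cR>0$, and we identify a tube with its function $H$.

\begin{definition}\label{def:sub}
An upper semicontinuous function $U\colon Q\to\R$ is a \emph{subsolution} if every $C^2$ function $P$ touching $U$ from above at an interior point satisfies $\cR_P>0$ and $\cF[P]\ge0$ at that point.
\end{definition}

By Lemma~\ref{lem:F}(ii), a smooth function with $\cR>0$ and $\cF\ge0$ is a subsolution. The maximum of two subsolutions is a subsolution. We use the following results of Tkachev, in the case $p=2$.

\begin{proposition}[{\cite[Theorems A and B, and \S4]{T}}]\label{prop:T}
Let $M$ span a slab, and let $H_M(\tau,\cdot)$ be the support function of the convex hull $\Omega(\tau)$ of its section at height $\tau$. Then $H_M$ is a subsolution, continuous for $0<\tau<d$. For such $\tau$, the body $\Omega(\tau)$ has interior points and a unique outer normal at each boundary point, and $\nabla\tau\ne0$ at every point of $M$ lying in $\partial\Omega(\tau)\times\{\tau\}$.
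\end{proposition}

Upper semicontinuity of $H_M$ on all of $Q$ follows from the compactness of $M$.

\section{Two superharmonic functions}\label{sec:super}

In this section $A$ has at most one negative eigenvalue. We label its eigenvalues
\[
0\le\kappa=\kappa_1\le\dots\le\kappa_{n-1},\qquad \kappa_n=-\mu,\qquad \mu=\kappa_1+\dots+\kappa_{n-1},
\]
and compute in an orthonormal eigenbasis $e_1,\dots,e_n$. The function $\kappa$ is continuous.

\begin{proposition}\label{prop:W}
For every $v\in\R^{n+1}$, the function $\scal{A^{-1}v^\top}{v^\top}$ is subharmonic on $\{\kappa>0\}$. In particular, $z$ is superharmonic there.
\end{proposition}

\begin{proof}
Put $W=A^{-1}$, $\nu=\scal vN$, $\xi=Wv^\top$ and $B=\nabla_\xi A$. Then $B$ is symmetric and trace-free, and $(\nabla_kA)\xi=Be_k$. We have $\nabla_kv^\top=-\nu Ae_k$ and $\Delta v^\top=-A^2v^\top$. Also $\nabla_kW=-W(\nabla_kA)W$, and by \eqref{eq:simons}
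\[
\Delta W=|A|^2W+2\sum_kW(\nabla_kA)W(\nabla_kA)W .
\]
The Leibniz rule gives
\begin{align*}
\Delta\scal{Wv^\top}{v^\top}
&=|A|^2\scal{A\xi}{\xi}+2\tr(BWB)+4\nu\tr B-2\scal{A^3\xi}{\xi}+2\nu^2\tr A\\
&=\sum_i\kappa_i\big(|A|^2-2\kappa_i^2\big)\xi_i^2+2\sum_{i,j}\frac{B_{ij}^2}{\kappa_i}.
\end{align*}
For $i<n$ we have $|A|^2\ge\kappa_i^2+\mu^2\ge2\kappa_i^2$. For $i=n$ we have $\kappa_n<0$ and $|A|^2\le2\mu^2$. So each term of the first sum is nonnegative.

In the second sum, $1/\kappa_i+1/\kappa_j\ge0$ for $i\ne j$, so the off-diagonal part is nonnegative. The diagonal part is nonnegative because
\[
B_{nn}^2=\Big(\sum_{i<n}B_{ii}\Big)^2\le\mu\sum_{i<n}\frac{B_{ii}^2}{\kappa_i}. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:kappa}
Let a $C^2$ function $f$ touch $\kappa$ from below at an interior point where $A\neq0$. Then at this point
\begin{equation}\label{eq:k1}
\Delta f\le C_n\frac{|\nabla A|}{\mu}\,|\nabla f| .
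\end{equation}
If moreover $\kappa>0$ there, then
\begin{equation}\label{eq:k2}
\Delta f+|A|^2f\le\frac2n\,\frac{|\nabla f|^2}{f}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: variation of the eigenvector.} The eigenvalue $-\mu$ is simple, so $e_n$ extends to a smooth unit eigenfield. Let $V$ be a smooth field orthogonal to it, equal to $e_1$ at the given point, with $\nabla_kV=\sum_{j\ge2}c_{kj}e_j$ there. Differentiating $Ae_n=-\mu e_n$ and $\scal V{e_n}=0$ gives
\[
c_{kn}=\frac{A_{1nk}}{\mu+\kappa}.
\]
The numbers $c_{kj}$ with $2\le j\le n-1$ can be prescribed freely.

The function $A(V,V)-f|V|^2$ is nonnegative near the point and vanishes at it. Hence $f_k=A_{11k}$, and by \eqref{eq:simons}
\[
\Delta f+|A|^2\kappa\le\sum_k\sum_{j\ge2}\big(4c_{kj}A_{1jk}+2(\kappa_j-\kappa)c_{kj}^2\big).
\]
Let $I=\{j:\ 2\le j\le n-1,\ \kappa_j>\kappa\}$. If $2\le j\le n-1$ and $j\notin I$, the freedom in $c_{kj}$ forces $A_{1jk}=0$ for all $k$. Minimizing over the other free coefficients, we obtain
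\begin{equation}\label{eq:k3}
\Delta f+|A|^2\kappa\le2\sum_k\frac{A_{1nk}^2}{\mu+\kappa}-2\sum_{j\in I}\sum_k\frac{A_{1jk}^2}{\kappa_j-\kappa}.
\end{equation}

\emph{Step 2: the trace condition.} For $j\in I$, the term $A_{1nj}^2$ of the first sum is absorbed by the term $A_{1jn}^2$ of the second, since $\kappa_j-\kappa\le\mu+\kappa$. Put
\[
S=\sum_{j\in I}A_{1jj},\qquad D=\sum_{j\in I}(\kappa_j-\kappa).
\]
Then $\mu+\kappa=D+n\kappa$, $A_{1n1}=f_n$ and $A_{1nn}=-f_1-S$. Applying Cauchy--Schwarz to the terms $A_{1jj}^2$ in \eqref{eq:k3}, we get
\[
\Delta f+|A|^2\kappa\le2\,\frac{f_n^2+(f_1+S)^2}{D+n\kappa}-2\,\frac{S^2}{D},
\]
where the last term is omitted if $I$ is empty. Since $|\nabla f|+|S|\le C_n|\nabla A|$, expanding the square gives \eqref{eq:k1}. If $\kappa>0$, then
\[
\frac{(f_1+S)^2}{D+n\kappa}\le\frac{f_1^2}{n\kappa}+\frac{S^2}{D},
\]
which gives \eqref{eq:k2}.
\end{proof}

\section{Convexity of the sections}\label{sec:convex}

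\begin{proof}[Proof of Theorem~A]
The main implication is (a)$\Rightarrow$(d). Assume (a).

\emph{Step 1: the boundary.} On $\partial M$ we have $m>0$, and $A_h$ is definite. It acts on a space of dimension $n-1\ge2$, so by (a) it is positive definite. Hence $\kappa>0$ on $\partial M$, and $z>0$ there by Lemma~\ref{lem:z}.

\emph{Step 2: the flat set is small.} The interior $M^\circ$ is real-analytic and, by Step~1, not flat. So $Z=\{A=0\}$ is a proper analytic subset of it.

Suppose that $Z$ contains a connected analytic submanifold of dimension $n-1$. Then $N$ is constant on this submanifold, so $M$ is tangent to a fixed hyperplane along it. By uniqueness in the Cauchy--Kovalevskaya theorem, $M$ is flat nearby, hence everywhere. This is a contradiction.

Thus $Z$ is a countable union of submanifolds of codimension at least two. Consequently $Z$ is a closed polar set and $M^\circ\setminus Z$ is connected.

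\emph{Step 3: $\kappa>0$ outside $Z$.} By \eqref{eq:k1}, $\kappa$ is a nonnegative viscosity solution of $\Delta\kappa\le C|\nabla\kappa|$ on $M^\circ\setminus Z$, with $C$ locally bounded. It is positive near $\partial M$. Hopf's strong minimum principle, whose barrier proof applies to viscosity supersolutions, shows that it is positive on $M^\circ\setminus Z$.

\emph{Step 4: there are no flat points.} Put $\gamma=(n-2)/n>0$. For positive $f$,
\[
\Delta f^\gamma=\gamma f^{\gamma-1}\Big(\Delta f-\frac2n\frac{|\nabla f|^2}{f}\Big).
\]
So by \eqref{eq:k2}, $\kappa^\gamma$ is superharmonic on $M^\circ\setminus Z$. It is continuous on $M$, and closed polar sets are removable for continuous superharmonic functions. Hence $\kappa^\gamma$ is superharmonic on $M^\circ$, and $\kappa\ge\min_{\partial M}\kappa>0$ on $M$.

\emph{Step 5: the sections.} Now $z$ is smooth on $M$ and superharmonic by Proposition~\ref{prop:W}. By Step~1 it is positive everywhere. Lemma~\ref{lem:z} gives $\nabla\tau\ne0$ and $A_h>0$ on $M$.

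Therefore $\tau\colon M\to[0,d]$ is a trivial fibration, and its fibres are connected because $M$ is. Each fibre is a closed immersed hypersurface of $\R^n$, $n\ge3$, with positive principal curvatures. By Hadamard's theorem it is embedded as the boundary of a body in $\cK$. This proves (d).

\emph{Step 6: the other implications.} On a convex tube $A_h>0$ and $\tr A=0$, so (d) implies (b); it clearly implies (c).

Assume (b). The signature of $A$ is constant up to the choice of normal. On $\partial M$ it is $(n-1,1)$ or $(1,n-1)$, since $A_h$ is definite and $\tr A=0$. As $n\ge3$, exactly one normal at each point gives the signature $(n-1,1)$. This choice is continuous, so (a) holds.

Assume (c). By Proposition~\ref{prop:T}, $\nabla\tau\ne0$ on $M^\circ$. Choose $N$ so that its horizontal part points along the outer normal of $\Omega(\tau)$. This choice is continuous, because that normal is unique and $H_M$ is continuous. Then $A_h\ge0$, so (a) holds on $M^\circ$, and on $M$ by continuity.
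\end{proof}

\section{A priori estimates}\label{sec:compact}

The following compactness statement requires no stability.

\begin{proposition}\label{prop:compact}
Let $n\ge2$. Consider a sequence of convex tubes whose heights converge to a positive number and whose ends converge smoothly to bodies in $\cK$. Then a subsequence converges smoothly, up to the boundary, to a convex tube.
\end{proposition}

\begin{proof}
After scaling, all heights equal $1$. The constants below are uniform along the sequence.

\emph{Step 1: one-sided slope bounds.} Let the ends lie in the ball of radius $\varrho$ about $0$. Since $H_{\tau\tau}>0$, so do all sections. With $\Lambda=8\varrho$, convexity in $\tau$ also gives
\begin{equation}\label{eq:onesided}
H_\tau\le\Lambda\ \text{ for }\tau\le\tfrac34,\qquad H_\tau\ge-\Lambda\ \text{ for }\tau\ge\tfrac14 .
\end{equation}

\emph{Step 2: the sections do not collapse.} The equation gives $(\arctan H_\tau)_\tau\ge\tr\cR^{-1}$. Hence $\int\tr\cR^{-1}\,d\tau\le\pi$ for each $\theta$.

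Fix a unit vector $u$, and let $w(\tau)=H(\tau,u)+H(\tau,-u)$ be the width of $\Omega(\tau)$ in the direction $u$. Let $\theta(\varphi)$, $0\le\varphi\le\pi$, be a half great circle from $u$ to $-u$. Integration by parts gives
\[
w=\int_0^\pi\cR(\theta',\theta')\sin\varphi\,d\varphi .
\]
Since $\tr\cR^{-1}\ge1/\cR(\theta',\theta')$, Cauchy--Schwarz yields $\int_0^\pi\tr\cR^{-1}\sin\varphi\,d\varphi\ge4/w$. Integrating over the height, we obtain the scale-invariant bound
\begin{equation}\label{eq:width}
\int\frac{d\tau}{w(\tau)}\le\frac\pi2 .
\end{equation}
If $\tau\le\frac12$, then $w(\tau+t)\le w(\tau)+2\Lambda t$ for $0\le t\le\frac14$, by \eqref{eq:onesided}. Thus
\[
\log\Big(1+\frac{\Lambda}{2w(\tau)}\Big)\le\pi\Lambda .
\]
The case $\tau\ge\frac12$ is symmetric. All widths are therefore bounded below, and by John's theorem every $\Omega(\tau)$ contains a ball of a fixed radius $r>0$.

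\emph{Step 3: two-sided slope bounds.} Let $\delta=\min\{\frac12,\frac r{2\Lambda}\}$, and move the horizontal origin to the centre of a ball of radius $r$ in $\Omega(\delta)$. By \eqref{eq:onesided}, $H\ge r/2$ for $0\le\tau\le\delta$. Put $k=H(0,\cdot)$ and $\cR_0=\cR(0,\cdot)$, so that $r/2\le k\le2\varrho$. For a positive function $g(\tau)$,
\[
\cF[gk]=g''k-\frac{(1+g'^2k^2)\tr\cR_0^{-1}+g'^2\scal{\cR_0^{-1}\nabla_Sk}{\nabla_Sk}}{g}.
\]
So there is a constant $C_1$ such that $gg''=C_1(1+g'^2)$ implies $\cF[gk]>0$.

Solve this equation with $g(0)=1$ and $g'(0)=-C_2$. Then $1+g'^2=(1+C_2^2)g^{2C_1}$. For a large constant $C_2$, the function $g$ decreases to the value $r/(8\varrho)$ at some time $\delta'<\delta$.

For $0<t\le\delta'$, compare $H$ with $g(\tau+t)k$ on $0\le\tau\le\delta'-t$. At both ends of this interval $H$ is strictly larger. As $t$ decreases from $\delta'$, a first contact would therefore be interior, and Lemma~\ref{lem:F}(ii) excludes it. Hence $H\ge gk$ on $[0,\delta']$, and $H_\tau(0,\cdot)\ge-2\varrho C_2$. The same argument applies at $\tau=1$. By convexity, $|H_\tau|\le C$ everywhere, that is, $m\ge c>0$.

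\emph{Step 4: upper curvature bounds.} Fix a point $(y_0,\tau_0)$ of the tube. Choose horizontal coordinates $(y',y_n)$ centred at the centre of a ball of radius $r$ in $\Omega(\tau_0)$, with $y_0$ on the positive $y_n$-axis. By Step~3, $H\ge r/2$ for $\tau$ in a relative neighbourhood of $\tau_0$ of fixed size.

For these $\tau$ and $|y'|\le r/4$, the upper boundary of $\Omega(\tau)$ is a graph $y_n=f(y',\tau)$. On it $\scal y\theta\ge r/2$, so $\theta_n\ge r/(8\varrho)$. Together with $m\ge c$, this bounds $|\nabla f|$. The function $f$ solves the minimal surface equation, with uniformly smooth values on $\tau=0$ or $\tau=1$ when these levels occur. The interior and boundary H\"older gradient estimates and the Schauder estimates \cite[Chs.~6 and~13]{GT} now bound $A$ and all its derivatives.

\emph{Step 5: lower curvature bounds.} On the boundary $A_h=m\cR^{-1}\ge c$. Hence $\kappa\ge c$ there, and $z\ge c$ by \eqref{eq:z} and Step~4. By Proposition~\ref{prop:W} and the maximum principle, on the whole tube
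\[
z\ge c,\qquad \scal{A^{-1}v^\top}{v^\top}\le C\quad\text{for all unit }v\in\R^{n+1}.
\]
Taking $v=e_1$ at a given point shows that $\kappa\ge1/C$. So $|\det A|$ is bounded below, and then so is $\det A_h$, by \eqref{eq:z}. With Step~4 this gives $C^{-1}\le\cR\le C$.

The map $(\tau,\theta)$ from the tube to $Q$ is thus a diffeomorphism with uniform bounds on all derivatives of it and of its inverse. Hence $H=\scal y\theta$ is bounded in every $C^k(Q)$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\section{Existence of two tubes}\label{sec:exist}

Let $H$ be a convex tube and $L$ the linearization of $\cF$ at $H$. A variation $f$ of $H$ has normal speed $mf$, so Lemma~\ref{lem:F}(i) gives
\begin{equation}\label{eq:jacobi}
(\Delta+|A|^2)(mf)=m^3Lf .
\end{equation}
Let $m\psi$ be a positive first Dirichlet eigenfunction of the Jacobi operator. Then $L\psi=-\lambda_1m^{-2}\psi$. If $\lambda_1>0$, the Dirichlet problem for $L$ is uniquely solvable. By the implicit function theorem, the tube then persists under small changes of its ends and its height.

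\begin{lemma}\label{lem:comp}
Let $H$ be a convex tube.
\begin{enumerate}[label=(\roman*)]
\item If $U\le H$ is a subsolution, then in the interior of $Q$ either $U\equiv H$ or $U<H$. In the second case $H$ is strictly stable.
\item If $H$ is stable and $H'\ge H$ is a convex tube with the same ends, then $H'=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $w=H-U$. If $f$ touches $w$ from below at an interior point, then $H-f$ touches $U$ from above. By concavity, $0\le\cF[H-f]\le-Lf$ at that point. So $w$ is a nonnegative viscosity supersolution of $L$. By the strong minimum principle and Hopf's lemma, such a function either vanishes in the interior or dominates a positive multiple of $\psi$.

Suppose that the second case holds and $\lambda_1\le0$. Let $\varepsilon>0$ be maximal with $w\ge\varepsilon\psi$. Since $L\psi\ge0$, the same alternative applies to $w-\varepsilon\psi$, and maximality gives $U=H-\varepsilon\psi$ in the interior. Testing $U$ with itself, we get
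\[
0\le\cF[U]\le-\varepsilon L\psi\le0 .
\]
By Lemma~\ref{lem:F}(iii), $U$ and $H$ have the same $\cR$. Then $\psi(\tau,\cdot)$ is the restriction of a linear function, which contradicts $\psi>0$.

(ii) Now $w=H-H'\le0$ is smooth, vanishes on $\partial Q$, and satisfies $Lw\le0$ by concavity. Integrating \eqref{eq:jacobi} against $m\psi$ over the tube gives
\[
0\ge\int m^4\psi\,Lw=-\lambda_1\int m^2\psi\,w\ge0 .
\]
So $Lw=0$, and as before $w(\tau,\cdot)$ is linear. Being nonpositive, it vanishes.
\end{proof}

Let $h_0,h_1$ be the support functions of $K_0,K_1\in\cK$. A subsolution $U$ is \emph{admissible} if $U(0,\cdot)\le h_0$ and $U(d,\cdot)\le h_1$.

\begin{proposition}\label{prop:stable}
If an admissible subsolution of height $d$ exists, then there is exactly one stable convex tube $H^+$ of height $d$ with ends $K_0,K_1$. It dominates every admissible subsolution.
\end{proposition}

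\begin{proof}
Let $U$ be admissible. Take a vertical catenoid, symmetric about $\Pi_{d/2}$, with a neck so wide that it crosses the slab and its radius exceeds $\max U$ and $\max h_i$. Let $\rho$ be the radius of its ends.

Consider the set of $t\in(0,1]$ for which there is a convex tube $H^t>U$ with boundary values $(1-t)h_i+t\rho$. It contains $1$. It is open, because $H^t$ is strictly stable by Lemma~\ref{lem:comp}(i). It is closed in $(0,1]$ by Proposition~\ref{prop:compact} and Lemma~\ref{lem:comp}(i), since the inequality $H^t>U$ stays strict near $\partial Q$. So it is all of $(0,1]$. Letting $t\to0$, we obtain a stable convex tube $H^+\ge U$ with ends $K_0,K_1$.

Let $U'$ be any admissible subsolution. The same construction, applied to $\max\{U',H^+\}$, gives a tube above both functions. It equals $H^+$ by Lemma~\ref{lem:comp}(ii), so $U'\le H^+$. In particular any stable tube with these ends lies below $H^+$, and equals it by Lemma~\ref{lem:comp}(ii).
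\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $d_*$ be the supremum of the heights of convex tubes with ends $K_0,K_1$, or $0$ if there are none. The widths of the sections are bounded by those of the ends, so $d_*<\infty$ by \eqref{eq:width}.

\emph{Step 1: arbitrary hypersurfaces.} If $M$ joins $K_0$ to $K_1$ at height $d$, then $H_M$ is admissible by Proposition~\ref{prop:T}. By Proposition~\ref{prop:stable}, $d\le d_*$ and $H_M\le H^+$. This proves (i) and the enclosure statement in (iii). If the interiors of $K_0$ and $K_1$ meet, a small piece of a catenoid joins them, so $d_*>0$.

\emph{Step 2: the critical height.} Let $d_*>0$. By Proposition~\ref{prop:compact} there is a tube of height $d_*$, hence a stable one, $H^*$. It cannot be continued to a larger height, so it is marginally stable. By Proposition~\ref{prop:stable} and Lemma~\ref{lem:comp}(i),
\begin{equation}\label{eq:rigid}
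\text{every admissible subsolution of height $d_*$ equals $H^*$ for $0<\tau<d_*$.}
\end{equation}
In particular the tube is unique.

If $M$ joins $K_0$ to $K_1$ at height $d_*$, then $H_M=H^*$ in the interior. Every boundary point of a body in $\cK$ is extreme, so the image of $M$ contains the tube. Since $M$ lies on one side of the tube, the strong maximum principle shows that the set of points of $M^\circ$ mapped into the tube is open. This set is also closed and nonempty. This proves (ii).

\emph{Step 3: the stable tube.} Let $d<d_*$ and $c=d_*/d$. The function $U(\tau,\theta)=H^*(c\tau,\theta)$ satisfies
\[
\cF[U]=(c^2-1)\tr\cR^{-1}>0 .
\]
So $H^+$ exists at height $d$. It differs from $U$, hence it is strictly stable by Lemma~\ref{lem:comp}(i). By the same lemma, an unstable tube encloses no other tube.

\emph{Step 4: a second tube.} We use the mod $2$ degree of Smale \cite{Sm}. For a tube of height $s$ put $\tau=s\sigma$, $0\le\sigma\le1$. The equation becomes
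\begin{equation}\label{eq:G}
G(s,H):=H_{\sigma\sigma}-(s^2+H_\sigma^2)\tr\cR^{-1}-\scal{\cR^{-1}\nabla_SH_\sigma}{\nabla_SH_\sigma}=0 .
\end{equation}
Regard $G$ as a smooth map into $C^\alpha$, defined for $s\in[d,d_*+1]$ and for $H\in C^{2,\alpha}$ with $\cR>0$ and boundary values $h_0,h_1$. By ellipticity, $\partial_HG$ is Fredholm of index zero and all zeros of $G$ are smooth. The zero set is compact by Proposition~\ref{prop:compact}, and it does not meet $\{s=d_*+1\}$.

Choose a finite-dimensional subspace $E\subset C^\alpha$ which, together with the range of $\partial_HG$, spans $C^\alpha$ at every zero. Near the zero set, $G^{-1}(E)$ is a manifold of dimension $\dim E+1$ with boundary in $\{s=d\}$. Let $Y$ be a relatively compact open neighbourhood of the zero set in this manifold. For a small generic $\eta\in E$, the set $Y\cap G^{-1}(\eta)$ is a compact one-dimensional manifold with boundary in $\{s=d\}$.

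The zero $(d,H^+)$ is nondegenerate. If it were the only zero with $s=d$, this one-dimensional manifold would have exactly one boundary point, which is impossible. So there is a second tube. It is unstable by Proposition~\ref{prop:stable}, and (iii) is proved.

\emph{Step 5: the count near $d_*$.} Suppose that there are distinct unstable tubes $H_j,H_j'$ of heights $d_j\uparrow d_*$. In the variable $\sigma$, both sequences converge smoothly to $H^*$, by Proposition~\ref{prop:compact} and (ii). The functions
\[
(H_j-H_j')/\|H_j-H_j'\|_\infty
\]
vanish on the boundary and solve linear elliptic equations converging to the linearized equation at $H^*$. By the Schauder estimates, a subsequence converges in $C^2$ to a nonzero multiple of $\psi$. Since $\psi$ has nonzero normal derivative on the boundary, $H_j$ and $H_j'$ are nested for large $j$. This contradicts (iii) and proves (iv).
\end{proof}

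\section{Inequalities for the critical height}\label{sec:ineq}

\begin{proof}[Proof of Theorem~C]
Let $H,H'$ be the critical tubes of the two pairs, written in the variable $\sigma$, and let $s,s'$ be their heights. By \eqref{eq:max}, the operator $G$ in \eqref{eq:G} is jointly concave in $(s,H)$. Hence $(1-t)H+tH'$ is an admissible subsolution of height $(1-t)s+ts'$ for the combined pair. Proposition~\ref{prop:stable} gives the inequality.

If equality holds, this subsolution is a solution, by \eqref{eq:rigid}. So each convex term in \eqref{eq:G} is affine along the segment. The equality case of \eqref{eq:max} gives
\[
s\,\cR^{-1}=s'\,\cR'^{-1},\qquad H_\sigma\cR^{-1}=H'_\sigma\cR'^{-1}.
\]
With $c=s'/s$, this means $\cR'=c\cR$ and $H'_\sigma=cH_\sigma$. Thus $H'-cH=\scal\xi\theta$ for a constant vector $\xi$. The converse follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem~D]
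Enclose the two hulls in bodies of $\cK$ with arbitrarily small excess of area. By Theorem~B, these bodies are the ends of a convex tube of height $d$. It therefore suffices to treat convex tubes. Scale and translate so that $-\ell\le\tau\le\ell$, and let $\pi v(\tau)$ be the area of $\Omega(\tau)$. Since $\ell/\cosh\ell=1/\sinh\ell$, we must show that
\begin{equation}\label{eq:goal}
v(\ell)+v(-\ell)\ge2\cosh^2\ell .
\end{equation}

\emph{Step 1: two differential inequalities.} Write $\overline f$ for the mean of $f$ over $S^1$, and put $\alpha(\tau)=\overline{\arctan H_\tau}$. Here $\cR=H+H_{\varphi\varphi}$, and the equation reads $H_{\tau\tau}\cR=1+H_\tau^2+H_{\tau\varphi}^2$. Differentiating $v=\overline{H\cR}$ twice and using Jensen's inequality,
\[
v''=2\,\overline{H_{\tau\tau}\cR+H_\tau^2-H_{\tau\varphi}^2}=2+4\,\overline{H_\tau^2}\ge2+4\tan^2\alpha .
\]
The equation also gives $\alpha'\ge\overline{\cR^{-1}}$. The affine isoperimetric inequality \cite[\S10.5]{S} states that $v^{1/3}\ge\overline{\cR^{2/3}}$. By Jensen's inequality again,
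\[
v\ge\big(\overline{\cR^{-1}}\big)^{-2}\ge(\alpha')^{-2}.
\]

\emph{Step 2: two weights.} Write $c=\cosh\tau$ and $s=\sinh\tau$, and define the even functions
\[
g=c\int_\tau^\ell\frac{t\,dt}{\cosh^3t},\qquad q=-g''=\frac{c-\tau s}{c^3}-g .
\]
Both vanish at $\pm\ell$, and $g\ge0$. Since $(q/c)'=-4s(c-\tau s)/c^5\le0$ on $[0,\ell]$, also $q\ge0$. The same formula gives
\begin{equation}\label{eq:EL}
(qc^3)'=-4sc^2g .
\end{equation}
Integration by parts and Step~1 yield
\[
\frac{\ell}{\cosh^2\ell}\big(v(\ell)+v(-\ell)\big)=\int_{-\ell}^{\ell}(qv+gv'')\,d\tau\ge J(\alpha),
\]
where
\[
J(\alpha)=\int_{-\ell}^\ell\Big(\frac{q}{\alpha'^2}+g\,(2+4\tan^2\alpha)\Big)d\tau .
\]

\emph{Step 3: the catenoid minimizes $J$.} The functional $J$ is convex on the set of functions with $\alpha'>0$ and $|\alpha|<\pi/2$. At $\alpha_0=\arctan s$ its derivative in a direction $\eta$ is
\[
\int_{-\ell}^\ell\big(-2qc^3\eta'+8gsc^2\eta\big)\,d\tau ,
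\]
which vanishes by \eqref{eq:EL} and $q(\pm\ell)=0$. Hence $J(\alpha)\ge J(\alpha_0)$. For the catenoid $H=\cosh\tau$ both inequalities of Step~1 are equalities, so $J(\alpha_0)=2\ell$. This proves \eqref{eq:goal} and shows that it is sharp.
\end{proof}

\end{document}
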